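\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{\bf The Reactor and Atmospheric Angles\\ from Quark Data in $E_6$ Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric $E_6$ model with a twisted third generation
in which quark data determine the whole third column of the lepton mixing
matrix:
$|U_{e3}|:|U_{\mu3}|:|U_{\tau3}|\simeq m_d|V_{ud}|:m_s|V_{us}|:m_b|V_{ub}|$.
The relation follows from the smallness of the up quark mass and needs no
texture zero in the light Yukawa matrices. It holds for the physical mixing
matrix and for complex couplings, and we bound its corrections without
expanding in the Cabibbo angle. Its leading term gives
$\theta_{13}=9.3^\circ$ and $\sin^2\theta_{23}=0.57$. If the mixing among
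the $SU(5)$ ${\bf 10}$'s is at most of Cabibbo size and the right-handed up
quarks are rescaled uniformly, the correction to $\theta_{13}$ is at most
$1.2^\circ$, and the measured $8.6^\circ$ lies in this window. An analytic
solution reproduces the fermion masses and mixings, given the threshold
correction that $b$--$\tau$ unification requires.
\end{abstract}

\section{Introduction}

Neutrino oscillation experiments have fixed the reactor angle
$\theta_{13}$ to about one percent, while the octant of the atmospheric
angle $\theta_{23}$ is still open~\cite{nufit,bari,third}. The light quark
masses are now known with similar precision~\cite{AHS}. It has therefore
become possible to test in detail whether grand unification ties the lepton
mixing angles to the quark sector.

The group $E_6$ offers a natural link, because each ${\bf 27}$ contains two
${\bf 5}^*$'s of $SU(5)$. If one generation takes its light ${\bf 5}^*$
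from the ${\bf 10}$ of $SO(10)$, the leptons can mix strongly while the
quarks do not~\cite{NY,BK}. In a model with this twisted structure, Bando,
Kugo and Yoshioka (BKY)~\cite{BKY} found two parameter-independent
relations,
\begin{equation}
 \tan\theta_{\mu\tau}=\frac{m_b}{m_s}|V_{cb}|,\qquad
 \tan\theta_{\mu\tau}=\frac{m_s|V_{us}|}{m_b|V_{ub}|}.
 \label{bky}
\end{equation}
Both were derived for real couplings at leading order in
$\lambda\simeq0.22$. The angle $\theta_{\mu\tau}$ belongs to the charged
leptons and differs from $\theta_{23}$ by an undetermined $O(\lambda)$
neutrino contribution. The element $U_{e3}$ was a fitted quantity. With
present data the first relation gives $\sin^2\theta_{\mu\tau}=0.83$, far
from the observed value, so only the second remains useful.

Later work has gone in several directions. Twisted $E_6$ models with an
anomalous $U(1)$ give the order of magnitude of all lepton
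angles~\cite{BM}. Malinsk\'y analyzed $SO(10)$ with one extra ${\bf 10}$ of
matter and related $\theta_{23}$ to $m_s/m_b$ and $V_{cb}$, treating the
neutrinos with two generations~\cite{Mal}. Barr and Chen generated quark
and lepton mixing from a single matrix~\cite{BC}. Their neutrino mass
matrix contains the same products of masses and CKM elements that appear
below, but $\theta_{13}$ and $\theta_{23}$ are among the inputs that fix
its parameters. Finally, $\theta_{13}\simeq\theta_C\sin\theta_{23}$ can be
obtained from conditions on textures and Clebsch factors, with
$\theta_{23}$ supplied separately~\cite{AGMS}.

In this paper we obtain both angles from the quark sector:
\begin{equation}
 \bigl(|U_{e3}|,\,|U_{\mu3}|,\,|U_{\tau3}|\bigr)\simeq
 \frac{\bigl(m_d|V_{ud}|,\ m_s|V_{us}|,\ m_b|V_{ub}|\bigr)}{\mu},
 \qquad \mu^2\equiv\sum_{j=d,s,b}m_j^2|V_{uj}|^2 .
 \label{main}
\end{equation}
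The ratio of the last two entries is the second relation of BKY, now for
the physical mixing matrix. The first entry is a relation for
$\theta_{13}$ which, to our knowledge, is new. The precise meaning of
``$\simeq$'' is given by the inequalities (\ref{res13}) and (\ref{res23}).

The idea is simple. The untwisted ${\bf 5}^*$'s share their Yukawa
couplings with the up-type quarks, so they hardly couple to the left-handed
up quark. That quark must nevertheless couple to the down sector strongly
enough to produce $V_{us}$ and $V_{ub}$. These couplings belong to the
twisted ${\bf 5}^*$, and so the first row of the CKM matrix measures its
flavor content. We arrange that its neutrino is a mass eigenstate and that
$SU(5)$ breaking reaches only the light ${\bf 10}$'s.

Section 2 defines the model. Section 3 treats the adjoint matter fields
that transmit $SU(5)$ breaking, and section 4 derives the light mass
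matrices. The relations and their bounds are given in section 5. Section 6
compares them with data and constructs a solution, and section 7 is a
summary. The diagonalization formulas are proved in the Appendix.

\section{Model}

The fields are listed in Table 1. Under $SO(10)\supset SU(5)$ a ${\bf 27}$
consists of $({\bf16,10})$, $({\bf16,5^*})$, $({\bf10,5^*})$,
$({\bf10,5})$ and two singlets, $\nu^c=({\bf16,1})$ and $S=({\bf1,1})$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c}\hline
 & $\Psi_{1,2,3}$ & $A_{1,2},\,A'_{1,2}$ & $H,H',C,\Phi$ &
 $\bar H,\bar H',\bar\Phi$ & $\bar C$ & $\Sigma$\\ \hline
$E_6$ & ${\bf27}$ & ${\bf78}$ & ${\bf27}$ & ${\bf27^*}$ & ${\bf27^*}$ & ${\bf78}$\\
$R$ parity & $-$ & $-$ & $+$ & $+$ & $+$ & $+$\\
$Z_2$ & $+$ & $-$ & $+$ & $+$ & $-$ & $+$\\ \hline
\end{tabular}
\caption{Field content.}
\end{table}

The matter superpotential is the sum of
\begin{align}
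 W_Y&=\tfrac12\Psi_i\Psi_j\,(y_{ij}H+y'_{ij}H'+h_{ij}C+f_{ij}\Phi),\label{WY}\\
 W_R&=\frac{1}{2M_P}\Psi_i\Psi_j\,
   (N_{ij}\,\bar C\bar C+N'_{ij}\,\bar\Phi\bar\Phi),\label{WR}\\
 W_A&=\sum_{a=1,2}\Bigl\{g_{ia}\,\bar CA_a\Psi_i
   +\tr A'_a\bigl(M_aA_a+\sigma_a[\Sigma,A_a]\bigr)\Bigr\}.\label{WA}
\end{align}
All couplings are complex. We impose $f_{i3}=0$, which produces the twist
as in Ref.~\cite{BKY}, and $g_{3a}=0$. The $2\times2$ block of $f$, the
matrices $y,N,N'$ and the mass matrices below are taken to be nonsingular.
The $Z_2$ forbids $\Psi\Psi\bar C\bar\Phi$ and $\bar\Phi A\Psi$. The model
is defined by (\ref{WY})--(\ref{WA}), and no further operators are included.

Like BKY, we assume a vacuum and do not derive it from a potential.
The fields $\Phi,\bar\Phi$ have VEVs of size $M$ along $S$, and $C,\bar C$
have VEVs of size $M'$ along $\nu^c$. The VEV of $\Sigma$ lies in the
Cartan subalgebra and breaks $SU(5)$ to the standard gauge group. We work
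in the limit $M'/M\to0$, with $M_a$ and $\sigma_a\langle\Sigma\rangle$ of
order $M'$. The light doublets, with VEVs $v_u$ and $v_d$, are
\begin{equation}
 H_u=H({\bf10,5}),\qquad
 H_d=\cos\theta\,H({\bf10,5^*})+\sin\theta\,H'({\bf16,5^*}).
\end{equation}

The VEV of $\Phi$ pairs $\Psi_{1,2}({\bf10,5^*})$ with
$\Psi_{1,2}({\bf10,5})$. The VEV of $C$ pairs $\Psi_3({\bf10,5})$ with
$h_{3j}\Psi_j({\bf16,5^*})$. Three ${\bf5}^*$'s stay light. One is the
twisted field $\Psi_3({\bf10,5^*})$, and we denote its unit vector in the
light flavor space by $n$. The other two span the plane $n^\perp$. They are
embedded in the $\Psi_j({\bf16,5^*})$ by a $3\times2$ matrix $P$ with
\begin{equation}
 P^\dagger P=1,\qquad \sum_jh_{3j}P_{jk}=0 .
 \label{P}
\end{equation}

\section{Coupling of the adjoint matter}

Mixing with heavy vectorlike matter is a familiar way of changing the
$SU(5)$ mass relations~\cite{BB,BBT}. Here the twist confines its effect to
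the light ${\bf10}$'s.

Each $A_a$ enters the superpotential linearly. It pairs with one
combination of $A'_a$ and the $\Psi_i$, and that combination vanishes on
the light fields. If $\psi_i$ is the component of $\Psi_i$ with weight $w$,
this condition reads
\begin{equation}
 A'_a=-\sum_i(z_w)_{ai}\,\psi_i,\qquad
 (z_w)_{ai}=\frac{g_{ia}M'}{M_a+\sigma_aq_w}.
 \label{z}
\end{equation}
Here $A'_a$ is the component with root $w-w_{\nu^c}$, and $q_w$ is that
root evaluated on $\langle\Sigma\rangle$. Common normalizations and signs
are absorbed in $g$ and $\sigma$. The superpotential of the remaining
fields is unchanged, but their kinetic matrix becomes $1+z_w^\dagger z_w$.

Apart from $\nu^c$ itself, a component mixes only if $w-w_{\nu^c}$ is a
root. The weights of the ${\bf27}$ have squared length $4/3$ and mutual
products $1/3$ or $-2/3$. The difference of two weights is a root exactly
when the product is $1/3$. The ten weights whose product with $w_{\nu^c}$
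is $-2/3$ are those that accompany $\nu^c$ in the cubic invariant, namely
$({\bf16,5^*})$ and $({\bf10,5})$. Hence the untwisted ${\bf5}^*$'s do not
mix. The twisted one does not mix either, because $g_{3a}=0$.

The fields $Q,u^c,e^c$ do mix. Canonical normalization multiplies them by
\begin{equation}
 Z_F=(1+z_F^\dagger z_F)^{-1/2},\qquad F=Q,u,e .
\end{equation}
Each $Z_F$ consists of a $2\times2$ block and the entry $(Z_F)_{33}=1$.
Within the ${\bf10}$, $q_F$ is a constant plus a multiple of the
hypercharge. The only constraint on the three numbers is thus
\begin{equation}
 2q_Q=q_u+q_e .
 \label{q}
\end{equation}

\section{Effective Yukawa couplings}

We write the mass terms as
$u^{\rm T}M_uu^c+d^{\rm T}M_dd^c+e^{c\rm T}M_ee+\frac12\nu^{\rm T}M_\nu\nu$,
so that $M_d$, $M_e$ and $M_\nu$ all act on the flavor space of the light
${\bf5}^*$'s. Let $e_k$ be the basis vectors of the generations. With $n$
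as the third column, (\ref{WY}) gives
\begin{equation}
\begin{gathered}
 M_u=v_uZ_Q^{\rm T}yZ_u,\qquad M_d=v_dZ_Q^{\rm T}{\cal Y},\qquad
 M_e=v_dZ_e^{\rm T}{\cal Y},\\
 {\cal Y}=\bigl(\cos\theta\;yP,\ \ \sin\theta\;y'e_3\bigr).
\end{gathered}
\label{mass}
\end{equation}

Through $H_u$, the untwisted neutrinos couple only to the $\nu^c_j$ and the
twisted neutrino only to the $S_j$. The terms (\ref{WR}) contain no
$\nu^cS$ mass. The adjoint fields induce none, since the $A'_a$ equation of
motion sets $A_a=0$. The seesaw formula then gives
\begin{equation}
 M_\nu=-v_u^2M_P\begin{pmatrix}
  P^{\rm T}yN^{-1}yP/M'^2&0\\ 0&(yN'^{-1}y)_{33}/M^2\end{pmatrix}.
 \label{Mnu}
\end{equation}

Only three properties of these matrices are needed.
\begin{itemize}
\item[(A)] On $n^\perp$ we have $M_d=M_uB$, with
 $B=\cos\theta\cot\beta\,Z_u^{-1}P$ and $\tan\beta=v_u/v_d$. We denote by
 $\kappa\ge1$ the ratio of the two singular values of $B$.
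\item[(B)] $M_e=XM_d$, where $X=Z_e^{\rm T}(Z_Q^{\rm T})^{-1}$ satisfies
 $e_3^\dagger X=e_3^\dagger$.
\item[(C)] $n$ is an eigenvector of $M_\nu^\dagger M_\nu$.
\end{itemize}
The results of the next section apply to any model with these properties.
Property (A) also holds in the BKY model, with $\kappa=1$, for the
$SU(2)_R$-symmetric adjoint VEV from which they obtained (\ref{bky}).
Properties (B) and (C) do not hold there.

\section{Mass eigenvalues and mixings}

Choose the basis in which $M_u=\diag(m_u,m_c,m_t)$ and
$M_d=V^*\diag(m_d,m_s,m_b)$, where $V$ is the CKM matrix. For $i=u,c,t$
define the vectors
\begin{equation}
 a_i=M_d^\dagger e_i=(m_jV_{ij})_{j=d,s,b},\qquad
 b_i=M_d^{-1}e_i=(V_{ij}/m_j)_{j=d,s,b}.
\end{equation}
Then $|a_u|=\mu$. A hat denotes a unit vector, and
$\angle(x,x')=\arccos|\hat x^\dagger\hat x'|$ is the angle between two
rays. This angle obeys the triangle inequality.

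The Appendix shows that (A) alone locates the twisted state:
\begin{equation}
 \sin\angle(n,a_u)\le\kappa\epsilon,\qquad
 \epsilon=\frac{m_u\,m_dm_sm_b}{\mu^2}
 \left(\frac{|b_t|^2}{m_c^2}+\frac{|b_c|^2}{m_t^2}\right)^{1/2}.
 \label{nbound}
\end{equation}
The number $\epsilon$ is made of measured quantities and is about $0.01$.

For $\kappa=1$ the problem can be solved exactly. Let $K=M_u^{-1}M_d$, and
let $K^\dagger K$ have eigenvalues $k_1>k_2>k_3$ with eigenvectors
$w_1,w_2,w_3$. All of these are fixed by quark data. Then $K$ is a multiple
of an isometry on $n^\perp$ if and only if, up to an overall phase,
\begin{equation}
 n=\cos\chi\;w_1+e^{i\varphi}\sin\chi\;w_3,\qquad
 \sin^2\chi=\frac{k_2-k_3}{k_1-k_3},
 \label{circle}
\end{equation}
and the multiple is $\sqrt{k_2}$. One phase $\varphi$ is all that the quark
sector leaves undetermined. This is the complex version of the classical
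construction of the optic axes of a biaxial crystal.

Next let $v_{d,s,b}$ and $v_{e,\mu,\tau}$ be the unit eigenvectors of
$M_d^\dagger M_d$ and $M_e^\dagger M_e$. By (C), one column of the lepton
mixing matrix is $v_\ell^\dagger n$. Its electron entry will turn out to be
small, which identifies it as the third:
\begin{equation}
 U_{\ell3}=v_\ell^\dagger n .
\end{equation}

It remains to compare $v_\ell$ with $v_q$. Let $\Gamma=(X^\dagger X)^{-1}$,
the kinetic matrix of $e^c$ relative to that of $Q$, be written in the mass
basis of the left-handed down quarks. Two numbers describe the mixing among
the ${\bf10}$'s:
\begin{equation}
 t=\frac{(|\Gamma_{sd}|^2+|\Gamma_{bd}|^2)^{1/2}}{\Gamma_{dd}},\qquad
 \vartheta=\angle(e_3,\,M_dv_b).
\end{equation}
From (B) the Appendix derives $\sin\angle(v_e,v_d)\le\Delta_e$ and
$\angle(v_\tau,v_b)\le\Delta_\tau$, where
\begin{align}
 \Delta_e&=t\,\frac{m_d}{m_s}
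   \left(1-\frac{m_d^2}{\Gamma_{dd}\,m_\mu^2}\right)^{-1},\label{De}\\
 \Delta_\tau&=\frac{m_s}{m_b}\tan\vartheta+\frac{m_\mu}{m_\tau}
   \left(\frac{m_\tau^2-m_b^2\cos^2\vartheta}
   {m_b^2\cos^2\vartheta-m_\mu^2}\right)^{1/2}.\label{Dt}
\end{align}
These require $\Gamma_{dd}>m_d^2/m_\mu^2$ and $m_b\cos\vartheta>m_\mu$.
For $\Gamma_{dd}\ge1$, the case of interest since $m_e<m_d$, the bracket in
(\ref{De}) equals one within $10^{-3}$. Thus $X$ can change the masses by
large factors while its effect on the mixing is suppressed by mass ratios.

The triangle inequality now gives our main result,
\begin{align}
 \left|\theta_{13}-\arcsin\frac{m_d|V_{ud}|}{\mu}\right|
   &\le\arcsin\kappa\epsilon+\arcsin\Delta_e,\label{res13}\\
 \left|\arccos|U_{\tau3}|-\arccos\frac{m_b|V_{ub}|}{\mu}\right|
   &\le\arcsin\kappa\epsilon+\Delta_\tau ,\label{res23}
\end{align}
for $\kappa\epsilon,\Delta_e\le1$. The couplings enter only on the
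right-hand sides, through $\kappa$, $t$ and $\vartheta$. The neutrino masses
and the Majorana couplings do not enter at all.

\section{Predictions}

We use the values at $M_Z$ from Ref.~\cite{AHS}:
\begin{equation}
\begin{gathered}
 \frac{m_d}{m_s}=0.0503,\quad \frac{m_b}{m_s}=53.3,\quad
 \frac{m_u}{m_c}=1.98\times10^{-3},\quad \frac{m_c}{m_t}=3.68\times10^{-3},\\
 |V_{us}|=0.2251,\quad |V_{cb}|=0.0419,\quad |V_{ub}|=0.00370,\quad
 \delta_{\rm CKM}=1.139,
\end{gathered}
\end{equation}
and $m_\mu/m_\tau=0.0589$. In units of $m_s$ they give $\mu=0.303$,
$|b_t|=0.176$ and $|b_c|=4.57$. Hence
\begin{equation}
 \frac{(m_j|V_{uj}|)}{\mu}=(0.162\pm0.003,\ 0.742\pm0.008,\ 0.650\pm0.010),
 \qquad\epsilon=0.0102 ,
 \label{numbers}
\end{equation}
where the input errors are added in quadrature. For $\kappa=1$,
Eq.~(\ref{circle}) becomes
\begin{equation}
 n=\hat a_u+0.0102\,e^{i\varphi}\,\hat b_t,\qquad
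 \bigl(|\hat b_{t,j}|\bigr)=(0.97,\ 0.23,\ 0.11),
 \label{circlenum}
\end{equation}
with an error below $10^{-3}$ (see the Appendix).

The relations hold at the unification scale, but low-energy inputs may be
used. Apart from overall factors, gauge and top Yukawa running only rescale
the third rows of $M_u$ and $M_d$. The same is true of the standard
$\tan\beta$-enhanced thresholds~\cite{AHS}. Neither changes $m_u/m_c$ or
the direction of $a_u$, and their effect on (\ref{numbers}) is below
$10^{-3}$. Running due to the bottom, tau and neutrino Yukawa couplings is
not included in our bounds. For $\tan\beta\sim10$ and hierarchical
neutrinos, a leading-logarithm estimate puts it at a few tenths of a degree.

To turn the bounds into numerical windows we must assume that the mixing
among the ${\bf10}$'s is small. The usual Froggatt--Nielsen
counting~\cite{FN,BKY} suggests $t\sim\lambda$ and
$\vartheta\sim\lambda^2$.

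\subsection{Second and third generations}

The leading term is $\sin^2\theta_{23}=0.566\pm0.013$, which corresponds to
$\arccos|U_{\tau3}|=49.5^\circ$. Table 2 shows the windows allowed by
(\ref{res23}) for $\kappa=1$. A larger $\kappa$ adds
$0.59^\circ(\kappa-1)$ to the bound.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}\hline
$\tan\vartheta$ & $m_\tau/m_b$ at $M_{\rm GUT}$ & bound (\ref{res23}) &
$\sin^2\theta_{23}$\\ \hline
$\le0.05$ & $\le1.01$ & $1.2^\circ$ & $0.547$--$0.588$\\
$\le0.22$ & $\le1.31$ & $3.9^\circ$ & $0.50$--$0.63$\\ \hline
\end{tabular}
\caption{Windows for $\theta_{23}$ at the central quark inputs, with
$\sin^2\theta_{13}=0.0224$.}
\end{table}

The first line describes $b$--$\tau$ unification. The second allows the
ratio $1.31$ that results from running the data up with no threshold
correction~\cite{AHS}. That the $b$--$\tau$ splitting goes together with a
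difference of the quark and lepton 2--3 rotations was noted in
Ref.~\cite{BD}. In both cases the model favors the upper octant.

For normal ordering, the NuFit analysis without tabulated atmospheric data
gives $\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}$, with $3\sigma$ range
$0.441$--$0.581$~\cite{nufit}. With those data the upper $1\sigma$ error
shrinks to $0.025$ and the $3\sigma$ range is almost unchanged.
Ref.~\cite{bari} finds no significant octant preference, and
Ref.~\cite{third} prefers the upper one. The prediction is therefore
allowed, though it is not at the NuFit best fit. A firm measurement near
$0.48$ would exclude the first line of Table 2, unless $|V_{ub}|$ rose by
about $15\%$ or $\kappa$ were large.

\subsection{Including the first generation}

The new relation is
\begin{equation}
 \tan\theta_{13}\simeq
 \frac{m_d|V_{ud}|}{\sqrt{m_s^2|V_{us}|^2+m_b^2|V_{ub}|^2}} .
 \label{th13}
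\end{equation}
Numerically, (\ref{res13}) reads
\begin{equation}
 \bigl|\theta_{13}-9.31^\circ\bigr|\le0.59^\circ\,\kappa+2.9^\circ\,t ,
\end{equation}
and the quark inputs add an uncertainty of $0.16^\circ$. For $\kappa=1$ and
$t\le0.22$ the window is
\begin{equation}
 8.1^\circ\le\theta_{13}\le10.5^\circ .
\end{equation}
It contains the measured value
$\theta_{13}=8.61^{+0.10}_{-0.11}$ degrees~\cite{nufit}. The smallness of
$t$ is not critical: even $t=1$ keeps $\theta_{13}$ between $5.8^\circ$ and
$12.8^\circ$. In the opposite limit $t=0$, Eq.~(\ref{circlenum}) gives
$0.152\le|U_{e3}|\le0.172$. The lower end agrees with the measured $0.150$
within the input errors.

If the empirical relation $m_d/m_s\simeq\tan^2\theta_C$~\cite{GST} is
inserted, (\ref{th13}) reduces to
$\tan\theta_{13}\simeq\tan\theta_C\sin\theta_{23}$, the pattern of
Ref.~\cite{AGMS}. Here that pattern arises without a texture zero, and
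$\theta_{23}$ is predicted along with it.

\subsection{An explicit solution}

We now show that the model can reproduce the data inside these windows.
Let the generation basis be
\begin{equation}
 e_1=\cos\psi\,e_u-\sin\psi\,e_c,\quad e_2=\sin\psi\,e_u+\cos\psi\,e_c,
 \quad e_3=e_t,\qquad \psi=\theta_C+0.2 .
\end{equation}
Take $g_{ia}$ diagonal and $\sigma_1/M_1=-\sigma_2/M_2$. After rescaling
$g$ and $q$, the nonzero entries of (\ref{z}) are $g_1/(1+q_F)$ and
$g_2/(1-q_F)$, which we choose real. Then $X=\diag(x_1,x_2,1)$ with
\begin{equation}
 x_1^2=\frac{1+g_1^2/(1+q_Q)^2}{1+g_1^2/(1+q_e)^2},\qquad
 x_2^2=\frac{1+g_2^2/(1-q_Q)^2}{1+g_2^2/(1-q_e)^2}.
 \label{x12}
\end{equation}

{\it Charged leptons.} Apply (\ref{rankone}) to
$(M_e^\dagger M_e)^{-1}=\sum_kx_k^{-2}(M_d^{-1}e_k)(M_d^{-1}e_k)^\dagger$,
with $x_3=1$. For the values of $x_{1,2}$ found below, it shows that, within
$10^{-3}$, $v_e$ is parallel to $M_d^{-1}e_1$ and
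$m_e=x_1m_d/\cos0.2$. The determinant fixes
$x_1x_2=m_em_\mu m_\tau/(m_dm_sm_b)$, and
$m_\tau^2\simeq m_b^2[1+(x_2^2-1)|V_{cb}|^2\cos^2\psi]$.

Without thresholds the ratios $(m_e/m_d,\,m_\mu/m_s,\,m_\tau/m_b)$ at the
unification scale are $(0.410,\,4.33,\,1.31)$~\cite{AHS}. We assume a
common down-quark threshold correction that multiplies them by $0.77$, as
$b$--$\tau$ unification requires. They are then reproduced by
\begin{equation}
 x_1\simeq0.31,\qquad x_2\simeq3.4,
\end{equation}
for which $m_\tau/m_b\simeq1.008$.

Set $q_Q=0.8$. Eqs.~(\ref{x12}) are linear in $g_1^2$ and $g_2^2$ and
determine them as functions of $q_e$, while $q_u$ follows from (\ref{q}).
The difference $g_1^2/(1+q_u)^2-g_2^2/(1-q_u)^2$ is $-0.06$ at $q_e=-0.60$
and $+0.05$ at $q_e=-0.57$. At its zero,
\begin{equation}
 q_e\simeq-0.58,\quad g_1\simeq1.9,\quad g_2\simeq0.72,\qquad
 Z_u=\diag(\zeta,\zeta,1),\quad\zeta\simeq0.85 .
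\end{equation}
These parameters are all of order one. They give $t\simeq0.20$,
$\vartheta\simeq0.04$ and $\kappa\le1/\zeta$.

{\it Quarks.} Let $R$ convert components from the basis $e_{u,c,t}$ to
$e_{1,2,3}$, and put
\begin{equation}
 M_u=R\diag(m_u,m_c,m_t)\,{\cal U},\qquad M_d=RV^*\diag(m_d,m_s,m_b).
\end{equation}
Choose the unitary matrix ${\cal U}$, acting on the first two generations,
so that $Z_Q^{-1}M_u$ is symmetric. This is always possible: if a matrix
has the singular value decomposition $LDL'^\dagger$, multiplying it on the
right by $L'L^{\rm T}$ makes it symmetric. Then
$y=Z_Q^{-1}M_uZ_u^{-1}/v_u$ is symmetric, as (\ref{WY}) requires.

Since ${\cal U}$ commutes with $Z_u$, the matrix $K'=Z_uM_u^{-1}M_d$
differs from $K$ only by a unitary factor on the left, an overall scale and
the replacement $m_t\to\zeta m_t$. Take $n$ from (\ref{circle}) applied to
$K'$, with any $\varphi$. Then $K'=rP$ on $n^\perp$, where $r>0$ and $P$ is
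an isometry. Choose $h_{3j}$ to satisfy (\ref{P}), and set
\begin{equation}
 \cos\theta\cot\beta=r,\qquad \sin\theta\;y'e_3=Z_Q^{-1}M_dn/v_d .
\end{equation}
Substitution in (\ref{mass}) returns $M_u$ and $M_d$. The six quark masses
and the CKM matrix, including its phase, are thus reproduced exactly. One
finds $r\simeq1.3\,m_s/m_c$, so $\tan\beta$ is of order 10.

{\it Lepton mixing.} The vector $n$ is given by (\ref{circlenum}), and
\begin{equation}
 |v_e^\dagger\hat a_u|=\frac{m_d\cos\psi}{\mu\cos0.2}=0.154,\qquad
 |v_e^\dagger\hat b_t|=0.97 .
\end{equation}
As $\varphi$ varies, $|U_{e3}|$ sweeps the interval from $0.144$ to
$0.164$, so the measured value is attained. The angle $\theta_{23}$ lies in
the first window of Table 2, widened by at most $0.1^\circ$.

Finally, $yP$ has rank two. By choosing $N$, the upper block of (\ref{Mnu})
can be made any nonsingular symmetric matrix, and $N'$ fixes the remaining
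entry. The three neutrino masses, $\theta_{12}$ and the leptonic phases can
therefore take their observed values. This also shows that the model places
no restriction on them.

\section{Summary}

We have shown that a twisted third generation can determine the reactor
angle together with the atmospheric angle. The lightness of the up quark
aligns the twisted ${\bf5}^*$ with the vector $(m_jV_{uj})$ at the percent
level. When $SU(5)$ breaking acts only on the light ${\bf10}$'s and the
twisted neutrino is a mass eigenstate, this vector becomes the third column
of the lepton mixing matrix. The deviations obey (\ref{res13}) and
(\ref{res23}) for arbitrary complex couplings. We gave an $E_6$ model with
these properties and a solution with the observed masses and mixings.

Several things are assumed. The vacuum and the light Higgs doublets are not
derived from a potential, and operators beyond (\ref{WY})--(\ref{WA}) are
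omitted. The numerical windows presuppose modest values of $\kappa$, $t$
and $\vartheta$. The explicit solution needs a threshold correction of
about $23\%$, which is sizable for $\tan\beta\sim10$. The adjoint matter
also makes the gauge coupling grow quickly above the unification scale.
Since the relations depend only on properties (A)--(C), it would be
worthwhile to look for a more economical realization. Their nearest test is
the octant of $\theta_{23}$, together with a better determination of
$|V_{ub}|$.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove the formulas of section 5. For any vector $p$,
\begin{equation}
 |Kp|^2=\frac{|a_u^\dagger p|^2}{m_u^2}+\frac{|a_c^\dagger p|^2}{m_c^2}
 +\frac{|a_t^\dagger p|^2}{m_t^2}.
 \label{Kp}
\end{equation}

First consider (\ref{nbound}). By (A), $K=B$ on $n^\perp$. Let
$r_+\ge r_-$ be the singular values of $B$. The planes $n^\perp$ and
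$a_u^\perp$ share a unit vector $p$, and (\ref{Kp}) gives
\begin{equation}
 r_-^2\le|Kp|^2\le\frac{|a_c^\perp|^2}{m_c^2}+\frac{|a_t^\perp|^2}{m_t^2},
\end{equation}
where $\perp$ denotes the part orthogonal to $a_u$. The $b_i$ form the
basis dual to the $a_i$, and $|\det M_d|=m_dm_sm_b$. Therefore
\begin{equation}
 |a_c^\perp|=\frac{|a_u\times a_c|}{\mu}=\frac{m_dm_sm_b|b_t|}{\mu},\qquad
 |a_t^\perp|=\frac{m_dm_sm_b|b_c|}{\mu},
\end{equation}
and so $r_-\le\epsilon\mu/m_u$. On the other hand, (\ref{Kp}) implies
$|a_u^\dagger p'|\le m_ur_+$ for every unit vector $p'\in n^\perp$. The
maximum of the left-hand side is $\mu\sin\angle(n,a_u)$. With
$r_+=\kappa r_-$ this proves (\ref{nbound}).

Next suppose $|Kp|=r|p|$ on $n^\perp$. This plane intersects both
${\rm span}(w_1,w_2)$ and ${\rm span}(w_2,w_3)$, so $r^2\ge k_2$ and
$r^2\le k_2$. The Hermitian form $K^\dagger K-k_2$ thus vanishes on
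$n^\perp$ and has $w_2$ in its kernel. If $w_2$ were not in $n^\perp$, the
form would vanish identically, contrary to $k_1>k_2$. Hence $n^\perp$ is
spanned by $w_2$ and a vector $p_1w_1+p_3w_3$ with
\begin{equation}
 (k_1-k_2)|p_1|^2=(k_2-k_3)|p_3|^2 .
\end{equation}
The normal of this plane is (\ref{circle}). Conversely, the form vanishes
on every such plane.

To evaluate (\ref{circle}), let $G=xx^\dagger+E$ with $E\ge0$, and let $k$
and $w$ be its largest eigenvalue and the corresponding unit eigenvector.
Then
\begin{equation}
 |x|^2\le k\le|x|^2+\tr E,\qquad \sin\angle(w,x)\le\frac{\tr E}{|x|^2}.
 \label{rankone}
\end{equation}
The second inequality follows by projecting $Gw=kw$ on $x^\perp$. For
$G=K^\dagger K$ and $x=a_u/m_u$, the ratio $\tr E/|x|^2$ is
$3\times10^{-4}$. For $G=(K^\dagger K)^{-1}=\sum_im_i^2b_ib_i^\dagger$ and
$x=m_tb_t$ it is $0.009$, or $0.013$ after $m_t\to\zeta m_t$. To these
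accuracies, $w_1=\hat a_u$, $k_1=\mu^2/m_u^2$, $w_3=\hat b_t$ and
$k_3=(m_t|b_t|)^{-2}$. The determinant
$k_1k_2k_3=(m_dm_sm_b/m_um_cm_t)^2$ then gives $\sin\chi=0.0102$ within
$1\%$, which establishes (\ref{circlenum}).

For the electron we use the residual argument of Davis and Kahan~\cite{DK}.
In the down-quark mass basis, $T=(M_e^\dagger M_e)^{-1}$ has elements
$T_{jk}=\Gamma_{jk}/(m_jm_k)$. The vector $(T-T_{dd})v_d$ therefore has
norm at most $t\,\Gamma_{dd}/(m_dm_s)$. Its components along $v_\mu$ and
$v_\tau$ are $(m_\ell^{-2}-T_{dd})\,v_\ell^\dagger v_d$. If
$T_{dd}>m_\mu^{-2}$, it follows that
\begin{equation}
 \left(\frac{\Gamma_{dd}}{m_d^2}-\frac1{m_\mu^2}\right)\sin\angle(v_e,v_d)
 \le\frac{t\,\Gamma_{dd}}{m_dm_s},
\end{equation}
which is the bound $\Delta_e$.

For the tau, (B) implies that $\rho=M_d^\dagger e_3=M_e^\dagger e_3$ is
common to both matrices. Write $M_d=\sum_jm_jl_jv_j^\dagger$ with
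orthonormal $l_j$. Then $\rho=\sum_jm_j(l_j^\dagger e_3)v_j$ and
$|l_b^\dagger e_3|=\cos\vartheta$. The same expansion holds for $M_e$, with
an angle $\vartheta'$ in place of $\vartheta$. Hence
\begin{equation}
 \tan\angle(\rho,v_b)\le\frac{m_s}{m_b}\tan\vartheta,\qquad
 \tan\angle(\rho,v_\tau)\le\frac{m_\mu}{m_\tau}\tan\vartheta' .
\end{equation}
The two expansions also give
\begin{equation}
 m_b^2\cos^2\vartheta\le|\rho|^2\le
 m_\tau^2\cos^2\vartheta'+m_\mu^2\sin^2\vartheta' ,
\end{equation}
so $\tan\vartheta'$ is at most the square root in (\ref{Dt}). Adding the
two angles yields $\angle(v_\tau,v_b)\le\Delta_\tau$.

\end{document}
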